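\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem{T}{Theorem}[section]
\newtheorem{Cor}[T]{Corollary}
\newtheorem{TL}[T]{Lemma}
\newtheorem{Prop}[T]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[T]{Remark}
\newtheorem{example}[T]{Example}

\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\calo}{\mathcal O}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Norm}{Norm}
\DeclareMathOperator{\Disc}{Disc}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ord}{ord}

\title{Discriminants and norms of critical values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Eriksson's discriminant-different formula, which expresses Bloch's localized Chern class of a degenerating hyperplane section through the valuation of its discriminant. The two sides come from the zeros and the poles of one rational function, the critical value of a pencil, and the formula follows on taking its norm. The argument is the same over every discrete valuation ring.
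\end{abstract}

\tableofcontents

\section{Introduction}

In number theory a discriminant is a norm. If $f$ is a monic separable polynomial and $\theta$ is the class of the variable modulo $f$, then
$$\Disc f=\pm\Norm f'(\theta),$$
and $f'(\theta)$ generates the different. Discriminants are also norms in a second way. Let $F$ and $G$ be binary quadratic forms, with $F$ non-degenerate, and let $\Delta=b^2-4ac$. Then
$$\Delta(G-tF)=\Delta(F)\,t^2+\cdots+\Delta(G),$$
so the two values of $t$ for which $G-tF$ is singular satisfy
$$t_1t_2=\Delta(G)/\Delta(F).$$
In this note we use the second identity to prove the higher-dimensional version of the first.

In relative dimension $n$ the different is replaced by a localized Chern class of the sheaf of differentials, introduced by Bloch \cite{Bloch}. For regular models and perfect residue fields he conjectured that its degree is $(-1)^n$ times the Artin conductor. He proved this for curves, and Kato and Saito \cite{KS} proved it when the reduced special fiber has normal crossings. Eriksson \cite{Eriksson} showed that for hyperplane sections, regular or not, the same degree is computed by the equation of the dual variety. More recently, and by other methods, Poonen and Stoll \cite{PS} have characterized the hypersurfaces whose discriminant has valuation one and have given lower bounds for this valuation.

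The setting is as follows. Let $R$ be any discrete valuation ring, with valuation $v$, uniformizer $\pi$, fraction field $K$ and residue field $\kappa$. Put $S=\Spec R$, and denote special fibers by a subscript $s$. Let $X\subseteq\bb P^M_S$ be a closed subscheme, smooth of relative dimension $n+1\geq1$ over $S$, with $X_K$ geometrically integral, and put $L=\calo_X(1)$. The pairs consisting of a point of $X_K$ and a hyperplane tangent to $X_K$ at that point form a projective bundle $\bb P(N)$ over $X_K$. Its image in $\check{\bb P}^M_K$ is the dual variety, and the map $\varphi$ from $\bb P(N)$ onto this image is the Gauss morphism. When the dual variety is a hypersurface, we choose an irreducible equation $\Delta\in R[a_0,\dots,a_M]$ for it which is not divisible by $\pi$.

For a linear form $F$ over $R$ we put $H=X\cap\{F=0\}$ and write $c_{n+1,H}^{H_s}(\Omega_{H/S})$ for Bloch's class of the complex
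\begin{equation}\label{eq:complex}
L^{-1}|_H\xrightarrow{\ dF\ }\Omega_{X/S}|_H .
\end{equation}
If $H$ is flat over $S$ with smooth generic fiber, this complex resolves $\Omega_{H/S}$. We always work with the complex, so flatness will not be needed.

\begin{T}[Discriminant-different formula]\label{thm:main}
Assume that the dual variety of $X_K$ is a hypersurface and that $\Delta(F)\neq0$. Then
$$\deg c_{n+1,H}^{H_s}(\Omega_{H/S})=\deg\varphi\cdot v(\Delta(F)).$$
\end{T}

This contains both forms of Eriksson's formula, Theorems 1.1 and 1.3 of \cite{Eriksson}. The first is the case of a constant family.

\begin{Cor}\label{cor:field}
Let $X_0\subseteq\bb P^M_k$ be a smooth geometrically integral projective variety of dimension $n+1$ over a field $k$, with Gauss morphism $\varphi$, whose dual variety $\Delta_{X_0}$ is a hypersurface. Let $S\to\check{\bb P}^M_k$ send the generic point outside $\Delta_{X_0}$. Denote by $H$ and $\Delta_{X_0,S}$ the pullbacks of the universal hyperplane section and of $\Delta_{X_0}$. Then
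$$\deg c_{n+1,H}^{H_s}(\Omega_{H/S})=\deg\varphi\cdot\ord_v\Delta_{X_0,S}.$$
\end{Cor}

\begin{Cor}\label{cor:forms}
Let $F$ be a form of degree $d\geq2$ in $n+2$ variables over $R$, whose classical discriminant $\Disc(F)$ is non-zero, and let $H\subseteq\bb P^{n+1}_S$ be its zero scheme. Then
$$\deg c_{n+1,H}^{H_s}(\Omega_{H/S})=v(\Disc(F)).$$
\end{Cor}

In the introduction of \cite{Eriksson} the factor $\deg\varphi$ is printed on the other side.\footnote{All references to \cite{Eriksson}, and all comparisons with it, concern the arXiv text of June 2011.} This is a slip: Theorem 2.1 of that paper places it as we do, and Example \ref{ex:conic} shows that it cannot be moved. No such factor appears in Corollary \ref{cor:forms}, because the Gauss morphism of the Veronese embedding over $\bb Z$ has degree one.

The only earlier proof we know is that of \cite{Eriksson}. It first determines the localized class of the universal hyperplane section, by comparing a Chern class computation with Katz's class formula \cite{Katz}. It then transports the result to $S$. This second step uses the intersection product with supports of Gillet and Soul\'e \cite{GS}, its comparison with the bivariant product through Poincar\'e duality, and the normalization of the closure of the image of $S$. Mixed characteristic requires a further argument over $\bb Z$.

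Our proof of Theorem \ref{thm:main} has none of these steps. Let $G$ be a variable linear form and let $t$ be the parameter of a singular member of the pencil $G-tF$. We realize $t$ as a rational function on a generically finite cover of the space of linear forms. Its zeros push forward to $\deg\varphi$ times the discriminant. Its poles push forward to $\mu$ times the special fiber, where $\mu$ is the degree of the localized Chern class. Hence
$$\Norm(t)=\text{unit}\cdot\pi^{-\mu}\,\Delta(G)^{\deg\varphi}.$$
The norm takes the value $1$ at $G=F$, and this is the theorem.

Several ingredients are borrowed. The description of the dual variety by principal parts is classical (cf.\ \cite{GKZ}, Chapters 1 and 2). Aluffi and Cukierman \cite{AC} combined it with the Segre class of the singular scheme to compute the multiplicity of the dual variety at a point. Localized Chern classes are computed on blow-ups in \cite{KS}, and the decomposition $b^*H=H'+D$ of Section \ref{sec:chern} appears in the study of complex hypersurfaces in \cite{PP}. Writing an eliminant as a product of values is the idea of Poisson's formula for resultants (cf.\ \cite{GKZ}, Chapter 13). What we add is that the order of such a product along the special fiber is, up to sign, the degree of Bloch's class. The further results of \cite{Eriksson}, on Deligne's discriminant and on plane curves, are not discussed here.

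\section{Localized Chern classes and principal parts}\label{sec:chern}

We begin by listing what we use from intersection theory. Cycles and Chern classes on schemes of finite type over $S$ are as in \cite{Fulton}, \S20.1, or \cite{Stacks}. Dimensions are normalized so that $\dim S=1$ and varieties over $\kappa$ have their usual dimension. For a cycle $\alpha$ on the special fiber of a proper $S$-scheme, $\int_\alpha c$ denotes the degree over $\kappa$ of the zero-dimensional part of $c\cap\alpha$. Besides the Whitney and projection formulas we need three basic facts, in which $Y$ and $Y'$ are integral.
\begin{itemize}
\item[(A)] If $q:Y'\to Y$ is proper and surjective, $\dim Y'=\dim Y$, and $t\neq0$ is a rational function on $Y'$, then $q_*\dv(t)=\dv(\Norm t)$ as cycles (\cite{Fulton}, Proposition 1.4).
\item[(B)] Cartier divisors $D,D'$ on $Y$ satisfy $D\cdot[D']=D'\cdot[D]$ in the Chow group of $|D|\cap|D'|$ (\cite{Fulton}, Theorem 2.4).
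\item[(C)] If a section of a bundle $Q$ of rank $r$ on $Y$ is locally given by a regular sequence, then its zero scheme represents $c_r(Q)\cap[Y]$ (\cite{Fulton}, Example 3.2.16).
\end{itemize}

From now on the hypotheses are those of Theorem \ref{thm:main}, and pullbacks of vector bundles are usually omitted from the notation. The scheme $X$ is integral of dimension $n+2$. Put $E=\Omega_{X/S}\otimes L$ and let $J$ be the bundle of first order principal parts of $L$, so that there is an exact sequence
$$0\to E\to J\to L\to0.$$
Let $V=R^{M+1}$ be the module of linear forms. Each $G\in V$ gives a section $jG$ of $J$, which on a standard affine chart is the pair $(g,dg)$ for the dehomogenization $g$ of $G$. The differentials of the affine coordinates generate $\Omega_{X/S}$, so
$$j:V\otimes\calo_X\to J$$
is surjective. The section $jG$ vanishes exactly where the hyperplane $G=0$ is tangent to $X$. Since $\Delta(F)\neq0$, the zero scheme $Z$ of $jF$ is supported in $X_s$. In particular $H$ is a Cartier divisor with smooth generic fiber. On $H$, the section $jF$ is the section $dF$ of $E$, so $Z$ is also the zero scheme of $dF$ in $H$.

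Let $Y$ be an integral scheme of dimension $n+1$, proper over $H$, and let $Z_Y$ be the inverse image of $Z$. Bloch's class of \eqref{eq:complex}, evaluated on $[Y]$, is the localized top Chern class of $dF$ (\cite{Fulton}, \S14.1 and Proposition 6.1(a); we recall why in Remark \ref{rem:graph}). Thus its degree is given in terms of the Segre class by
\begin{equation}\label{eq:mu}
\mu(Y)=\int_{s(Z_Y,Y)}c(E).
\end{equation}
We extend $\mu$ linearly to $(n+1)$-cycles, so that the left side of Theorem \ref{thm:main} is $\mu(H)$. The number $\mu$ is unchanged by proper push-forward of cycles over $H$ (\cite{Fulton}, Theorem 6.2(a)). We need only the two simplest cases of \eqref{eq:mu}:
\begin{itemize}
\item[(i)] if $Z_Y=Y$, then $\mu(Y)=\int_Yc_{n+1}(E)$;
\item[(ii)] if $Z_Y$ is a Cartier divisor on $Y$, then $\mu(Y)=\int_{Z_Y}c(E)\,c(\calo(Z_Y))^{-1}$.
\end{itemize}

Let $b:\tilde X\to X$ be the blow-up of $Z$ and put $D=b^{-1}Z$. The scheme $\tilde X$ is integral and $D$ is a Cartier divisor supported in its special fiber. Dividing $jF$ by a local equation of $D$ gives a nowhere vanishing section. Thus $jF$ is the canonical section of a line subbundle $\calo(D)\subseteq J$ on $\tilde X$, and
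$$Q=J/\calo(D)$$
is a vector bundle of rank $n+1$.

\begin{TL}\label{lem:blowup}
We have $\mu(H)=\int_Dc_{n+1}(Q)$.
\end{TL}

\begin{proof}
Put $h=c_1(L)$, $\delta=c_1(\calo(D))$ and $\gamma=c(E)/(1+\delta)$, with graded parts $\gamma_i$. Let $H'$ be the divisor of zeros of the composite $\calo(D)\to J\to L$. Then $b^*H=H'+D$, and since $b_*[b^*H]=[H]$ we have $\mu(H)=\mu(H')+\mu(D)$. By (i),
$$\mu(D)=\int_Dc_{n+1}(E)=\int_D(\gamma_{n+1}+\delta\gamma_n).$$
Every component $Y$ of $H'$ satisfies $\mu(Y)=\int_{D\cdot[Y]}\gamma_n$. If $Y\not\subseteq D$, this is (ii). If $Y\subseteq D$, it follows from (i), because $\calo(D)$ is a subbundle of $E$ on $H'$ and so $c_{n+1}(E)=\delta\gamma_n$ there. Hence, by (B),
$$\mu(H')=\int_{D\cdot[H']}\gamma_n=\int_{H'\cdot[D]}\gamma_n=\int_D(h-\delta)\gamma_n.$$
Adding, we get $\mu(H)=\int_D(\gamma_{n+1}+h\gamma_n)$. This is the assertion, since $c(Q)=(1+h)\gamma$.
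\end{proof}

\begin{remark}\label{rem:graph}
Formula \eqref{eq:mu} is standard and can be read off from the definition in \cite{Bloch}, \S1. For the complex \eqref{eq:complex}, the graph construction takes place in the bundle $P$ of lines in $\calo\oplus E$ over $Y$. As $\lambda\to\infty$, the graph of $\lambda\,dF$ tends to the sum of the blow-up of $Y$ along $Z_Y$ and the projective completion $\Gamma$ of the normal cone of $Z_Y$ (\cite{Fulton}, Remark 5.1.1). Bloch's class is the direct image of
$$c_{n+1}\bigl(\Omega_{X/S}-L^{-1}\otimes\calo_P(-1)\bigr)\cap[\Gamma]=\sum_ic_i(E)\,c_1(\calo_P(1))^{n+1-i}\cap[\Gamma].$$
By the definition of the Segre class, this direct image is the zero-dimensional part of $c(E)\cap s(Z_Y,Y)$.
\end{remark}

\section{Discriminants and norms}\label{sec:norm}

Let $\bb V=\Spec R[a_0,\dots,a_M]$ be the affine space of linear forms $G$. Consider
\begin{align*}
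W&=\{(x,G):jG(x)=0\}\subseteq X\times_S\bb V,\\
C&=\{(x,G):jG(x)\in\calo(D)\}\subseteq\tilde X\times_S\bb V.
\end{align*}
As schemes, these are the total spaces of the kernels of the surjections $V\otimes\calo_X\to J$ and $V\otimes\calo_{\tilde X}\to Q$. They are vector bundles over $X$ and $\tilde X$, so they are integral, of dimensions $M+1$ and $M+2=\dim\bb V$. Both are proper over $\bb V$.

The map $W_K\to\bb V_K$ is the cone over the Gauss morphism, and $\Delta$ is a prime element of $R[a_0,\dots,a_M]$. Hence $W$ maps onto the prime divisor $\{\Delta=0\}$ with degree $\deg\varphi$. So does the pullback $\tilde W$ of $W$ to $\tilde X$, which is birational to $W$. Writing $q$ for the projection of $C$ to $\bb V$, we have a diagram
$$\xymatrix{\tilde W\ar[r]\ar[d]&C\ar[r]\ar[d]^q&\tilde X\ar[r]^b&X\\ \{\Delta=0\}\ar[r]&\bb V.}$$
The image of $q$ is closed and irreducible. It contains the divisor $\{\Delta=0\}$ and the point $F\in\bb V(K)$, which lies outside that divisor. Therefore $q$ is surjective.

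On $C$, both $jG$ and $jF$ are sections of the line bundle $\calo(D)$. The zero scheme of the first is $\tilde W$, and that of the second is the restriction $C_D$ of $C$ to $D$. Their ratio is thus a rational function
\begin{equation}\label{eq:t}
t=\frac{jG}{jF},\qquad\text{with}\qquad\dv(t)=[\tilde W]-[C_D].
\end{equation}
On the generic fiber, $t(x,G)$ is the value for which $G-tF$ is tangent to $X_K$ at $x$.

\begin{Prop}\label{prop:norm}
Let $\Phi=\Norm(t)$ be the norm of $t$ along $q$. Then
\begin{itemize}
\item[(a)] $\Phi=u\,\pi^{-\mu(H)}\Delta^{\deg\varphi}$ for some $u\in R^\times$;
\item[(b)] $\Phi(F)=1$.
\end{itemize}
\end{Prop}

\begin{proof}
(a) We push \eqref{eq:t} forward to $\bb V$. We have already seen that $q_*[\tilde W]=\deg\varphi\cdot\dv(\Delta)$.

For the poles, write $[D]=\sum m_i[D_i]$, where the $D_i$ are projective varieties of dimension $n+1$ over $\kappa$. Then $[C_D]=\sum m_i[C_{D_i}]$ and $q_*[C_{D_i}]=d_i[\bb V_s]$, where $d_i$ is the degree of the finite, possibly empty, fiber of $C_{D_i}$ over the generic point $\xi$ of $\bb V_s$. Now $C_{D_i}\subseteq D_i\times_\kappa\bb V_s$ is the zero scheme of the image of $jG$ in $Q$. Since $V\otimes\calo\to Q$ splits locally, this section is locally given by $n+1$ independent linear fiber coordinates. These form a regular sequence, which remains regular on the localization $D_i\times_\kappa\xi$. By (C), and because degrees are unchanged by extension of the ground field, $d_i=\int_{D_i}c_{n+1}(Q)$. Lemma \ref{lem:blowup} now gives
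$$q_*[C_D]=\mu(H)\,[\bb V_s]=\mu(H)\dv(\pi).$$

By (A), the functions $\Phi$ and $\pi^{-\mu(H)}\Delta^{\deg\varphi}$ have the same divisor. The ring $R[a_0,\dots,a_M]$ is factorial with group of units $R^\times$, and (a) follows.

(b) For $\lambda\in R$, the translation $G\mapsto G+\lambda F$ acts on $C$ and on $\bb V$, compatibly with $q$, and takes $t$ to $t+\lambda$. Hence
\begin{equation}\label{eq:translate}
\Phi(G+\lambda F)=\Norm(t+\lambda).
\end{equation}
Both sides are polynomials in $\lambda$ over the function field of $\bb V$, and they coincide as polynomials because $R$ is infinite. The right side is the characteristic polynomial of $-t$, so it is monic. By (a), $\Phi$ is homogeneous and $\Phi(F)\neq0$, so the leading coefficient of the left side is $\Phi(F)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} and Corollary \ref{cor:field}]
The proposition gives
$$u\,\pi^{-\mu(H)}\Delta(F)^{\deg\varphi}=1.$$
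Taking valuations proves the theorem.

In the corollary, $R$ is a $k$-algebra and the morphism $S\to\check{\bb P}^M_k$ is given by a linear form $F$ over $R$ which is not divisible by $\pi$. The bundle $\bb P(N)$ of $X_0$ is geometrically integral, so the formation of the dual variety and of $\deg\varphi$ commutes with the extension $K/k$. An irreducible equation $\Delta$ of $\Delta_{X_0}$ over $k$ therefore stays irreducible over $K$, and its non-zero coefficients are units of $R$. Since $\ord_v\Delta_{X_0,S}=v(\Delta(F))$, the corollary is the theorem for $X=X_0\times_kS$.
\end{proof}

\begin{example}\label{ex:conic}
Let $k$ have characteristic $2$ and let $X_0=\bb P^1$, embedded as a conic. The form $ax^2+bxy+cy^2$ is singular exactly when $b=0$. So $\Delta=b$, and $\varphi$ is the Frobenius of $\bb P^1$, of degree $2$. Over $R=k[[\pi]]$ take $F=x^2+\pi xy+\pi y^2$. Then $v(\Delta(F))=1$, whereas $\Omega_{H/S}\simeq\calo_H/\pi$ has length $2$. This agrees with Corollary \ref{cor:field}, and would contradict the formula with $\deg\varphi$ on the other side.
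\end{example}

\begin{remark}
Comparing degrees in \eqref{eq:translate} gives $\deg q=\deg\varphi\cdot\deg\Delta$. On the other hand, the computation of the $d_i$, applied to $X_K$, gives $\deg q=\deg(c_{n+1}(J)\cap[X_K])$. So the class formula, which is an input in \cite{Eriksson}, is here a by-product.
\end{remark}

\begin{remark}
Working over $S$ from the outset also shortens Eriksson's own route, if one admits heavier tools. On the universal hyperplane section in $X\times_S\bb V$, the sections $dG$ and $G-F$ are regular, with zero schemes $W$ and $H$. The commutativity of refined Gysin homomorphisms (\cite{Fulton}, Theorem 6.4) identifies Bloch's class with $F^![W]$, whose direct image is $\deg\varphi\cdot F^!\dv(\Delta)$. That theorem then carries the whole base change step, which the norm argument avoids.
\end{remark}

\appendix

\section{Case of forms of degree $d$}

To deduce Corollary \ref{cor:forms}, it remains to identify $\Delta^{\deg\varphi}$ when $X$ is $\bb P^{n+1}_S$ in its $d$-th Veronese embedding, $d\geq2$. Over $\bb Q$ the dual variety is a hypersurface and the Gauss morphism is birational (\cite{GKZ}, Chapter 1, or \cite{Saito}, \S2, in particular Lemma 2.10). The classical discriminant $\Disc$ is, up to sign, the irreducible equation of this hypersurface with coprime integer coefficients.

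\begin{proof}[Proof of Corollary \ref{cor:forms}]
If $K$ has characteristic $0$, which includes the case of mixed characteristic, then Theorem \ref{thm:main} applies with $\Delta=\Disc$ and $\deg\varphi=1$.

Suppose that $K$ has characteristic $p$. Over $\bb Z_{(p)}$, the morphism $W\to\{\Disc=0\}$ is proper and birational, and we apply (A) to the function $p$. Its divisor on $W$ is the prime cycle $[W_{\bb F_p}]$. Its divisor on $\{\Disc=0\}$ is the cycle of the scheme $\{p=\Disc=0\}$, that is, the non-zero divisor of $\Disc\bmod p$ on $\bb V_{\bb F_p}$. Hence the dual variety over $\bb F_p$ is a hypersurface. If $\Delta_p$ is its irreducible equation and $\varphi_p$ is the Gauss morphism over $\bb F_p$, the same equality of cycles gives
$$\Disc\bmod p=c\,\Delta_p^{\deg\varphi_p},\qquad c\in\bb F_p^\times.$$
Thus $v(\Disc(F))=\deg\varphi_p\cdot v(\Delta_p(F))$, and Theorem \ref{thm:main} applies with $\Delta=\Delta_p$.
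\end{proof}

\end{document}
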